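\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\rng}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\tp}{\widetilde p}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title{Dominancy of arbitrarily assigned real and complex roots for single-delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar linear delay-differential equation of order $n$, with one delay $\tau$ and a delayed part of order $m\le n$, has $n+m+1$ free coefficients. It is known that a real characteristic root of multiplicity $n+m+1$ is dominant. We show that these roots need be neither equal nor real. Any $n+m+1$ points of the strip $|\Imag s|<\pi/\tau$, symmetric about the real axis, can be assigned as roots, and no other root then lies to the right of the $(n-m+1)$-th rightmost assigned one. The width of the strip and the index $n-m+1$ are optimal for all $n$ and $m$. In particular, the coexistence of the maximal number of real roots induces dominancy at every order, for retarded and neutral equations. The proof treats the delay as an independent variable and rests on an inequality for Hankel determinants solving the Toda equation.
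\end{abstract}

\noindent\textbf{Notation.} We write $\rng ab=[a,b]\cap\mathbb Z$. A \emph{list} $X$ is a finite family of complex numbers, in which repetitions count and order does not. Its length is $|X|$, the sum of its points is $\Sigma X$, and $X\cup\{\zeta\}$ is obtained by appending $\zeta$. A function \emph{vanishes on} $X$ if each point of $X$ is a root of multiplicity at least its number of occurrences. A list is \emph{self-conjugate} if it is invariant under complex conjugation. A \emph{pair} is a self-conjugate list of length two (two real or two conjugate numbers), and its \emph{center} is the mean of its points. Given $\tau>0$, we set
\[
\Omega=\{s\in\mathbb C: |\Imag s|<\pi/\tau\}
\]
and call a list \emph{admissible} if it is self-conjugate and contained in $\Omega$.

\section{Introduction}

The object of this paper is the spectrum of the equation
\begin{equation}\label{eq:DDE}
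y^{(n)}(t)+\sum_{k=0}^{n-1}a_ky^{(k)}(t)+\sum_{k=0}^{m}\alpha_ky^{(k)}(t-\tau)=0,
\end{equation}
where $n\ge1$, $m\in\rng0n$, $\tau>0$, and the coefficients are real. When $\alpha_m\neq0$, the equation is \emph{retarded} if $m<n$ and \emph{neutral} if $m=n$. Its characteristic function is
\begin{equation}\label{eq:Delta}
\Delta(s)=s^n+\sum_{k=0}^{n-1}a_ks^k+e^{-\tau s}\sum_{k=0}^m\alpha_ks^k .
\end{equation}
The supremum of the real parts of the roots of $\Delta$ is its \emph{spectral abscissa}, and \eqref{eq:DDE} is exponentially stable exactly when this number is negative (see \cite{HVL} and \cite[Section~1]{BMN}). A root whose real part equals the spectral abscissa is \emph{dominant}.

Prescribing $n+m+1$ roots of $\Delta$ is a linear problem in its coefficients. However, $\Delta$ has infinitely many roots, so the assignment is useful for control only if the remaining ones do not lie further to the right. This has been established for three kinds of configurations.

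The first is a real root of multiplicity $n+m+1$. Its dominance, called \emph{multiplicity-induced-dominancy} (MID), was suggested by low-order examples of Pinney \cite{Pinney}. Mazanti, Boussaada, and Niculescu \cite[Theorem~3.1]{MBN} proved it for all $n$ and $m=n-1$, by factoring $\Delta$ through a Kummer function and applying a theorem of Wynn \cite{Wynn}. The same authors later covered all $m\le n$ \cite{BMN}.

The second consists of $n+m+1$ real roots. Dominance of the largest one is called \emph{coexisting-real-roots-induced-dominancy} (CRRID). It was proved for low orders in \cite{ABBN}, and for $m=0$ and all $n$ by Bedouhene, Boussaada, and Niculescu \cite{BBN}. For $n=m=1$, see Tamekue, Boussaada, and Trabelsi \cite{TBT} and the earlier work of Schmoderer et al.\ cited there. Equally spaced roots of second-order equations are studied in \cite{SBNB}. We know of no result for general $n$ and $m$.

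The third is a double pair of conjugate roots, with $(n,m)=(2,1)$. It is treated by Mazanti, Boussaada, Niculescu, and Vyhl\'{\i}dal \cite{MBNV}, who raise the question of higher orders.

Our main result, Theorem~\ref{thm:main}, proves dominance for all $n$, all $m\le n$, and every admissible list of $n+m+1$ roots. It contains the MID property of \cite{MBN,BMN} and the CRRID property at all orders, and it answers the question of \cite{MBNV} for imaginary parts smaller than $\pi/\tau$. Its conclusion is also stronger than dominance: the $n-m+1$ rightmost roots of $\Delta$ are assigned ones. Theorem~\ref{thm:sharp} shows that neither $\pi/\tau$ nor $n-m+1$ can be increased.

For distinct assigned roots the Kummer factorization is lost. We instead fix the roots and let the delay vary in $(0,\tau]$. The unassigned roots are then described by a $2\times2$ linear differential system in the delay, whose coefficients are ratios of Hankel determinants. An energy identity reduces dominance to an inequality between these determinants, which we prove by adding the roots two at a time. The determinant identities are the classical ones of the Toda lattice \cite{Hirota}, whose link with Pad\'e approximation is well known (see, e.g., \cite{Doliwa}). The energy identity is in the spirit of Hille's method \cite{Hille}, which was applied to zeros of Whittaker functions in \cite{SV,BMN2}. The main new ingredient is the inequality, Proposition~\ref{prop:key}.

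Section~\ref{sec:prelim} collects the classical material. The results are stated in Section~\ref{sec:main}, and the main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:further} proves optimality and gives a spectral gap for real roots. Section~\ref{sec:examples} contains examples.

\section{Preliminaries and prerequisites}\label{sec:prelim}

\subsection{Quasipolynomials}

Suppose $\alpha_m\ne0$. By the P\'olya--Szeg\H{o} bound \cite[Part Three, Problem~206.2]{PS}, the number of roots of $\Delta$ in $a\le\Imag s\le b$, with multiplicities, differs from $\tau(b-a)/(2\pi)$ by at most $n+m+1$. Hence $\Delta$ has infinitely many roots, and at most $n+m+1$ of them lie in $\Omega$. The situation studied below is thus that of a quasipolynomial with the \emph{maximal number of roots in $\Omega$}.

\subsection{Hankel determinants}

For a list $X=(x_1,\dots,x_N)$, $N\ge0$, let $\Pi_X(z)=\prod_j(z-x_j)$ and
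\[
g_X(t)=\frac1{2\pi i}\oint\frac{e^{tz}}{\Pi_X(z)}\,dz,\qquad
T^X_q(t)=(-1)^{q(q-1)/2}\det\bigl(g_X^{(j+k)}(t)\bigr)_{0\le j,k<q},
\]
where the contour encloses $X$. We set $T_0^X=1$ and $T^X_{-1}=0$. These functions are entire in $(t,X)$ and symmetric in $X$, and they are real when $t$ is real and $X$ is self-conjugate. For distinct points, the Cauchy--Binet formula gives
\[
T^X_q(t)=\sum_{|J|=q}\ \prod_{j\in J}\frac{e^{tx_j}}{\prod_{k\notin J}(x_j-x_k)},
\]
the sum being over subsets $J$ of $\rng1N$. Hence, for all $X$, we have $T^X_q=0$ for $q>N$, and
\begin{equation}\label{eq:cov}
T^X_N(t)=e^{t\Sigma X},\qquad T_q^{X+c}(t)=e^{qct}T_q^X(t),\qquad T_q^X(t)=t^{q(N-q)}T_q^{tX}(1).
\end{equation}
Primes denote derivatives in $t$.

\begin{proposition}\label{prop:id}
Let $|X|=N$ and $x,y\in\mathbb C$. Write $T=T^X$, $U=T^{X\cup\{x\}}$, $V=T^{X\cup\{y\}}$, and $Y=T^{X\cup\{x,y\}}$. For $q\in\rng0N$,
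\begin{align}
(T_q')^2-T_qT_q''&=T_{q-1}T_{q+1},\label{eq:toda}\\
T_qU_q'-T_q'U_q&=T_{q-1}U_{q+1},\label{eq:B1}\\
T_qU_{q+1}'-T_q'U_{q+1}&=xT_qU_{q+1}+T_{q+1}U_q,\label{eq:B2}\\
U_{q+1}V_q-U_qV_{q+1}&=(x-y)T_qY_{q+1}.\label{eq:B3}
\end{align}
Moreover, for $N\ge1$ there are constants $c_{N,q}>0$ such that, as $t\to0$,
\begin{equation}\label{eq:small}
T_q(t)=c_{N,q}\,t^{q(N-q)}\Bigl(1+\frac qN\,(\Sigma X)\,t+O(t^2)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We use Jacobi's identity for Wronskians,
\[
W\bigl(W(F,u),W(F,v)\bigr)=W(F)\,W(F,u,v),
\]
where $F$ is a finite sequence of functions. The case $q=0$ of \eqref{eq:toda}--\eqref{eq:B2} is immediate, so let $q\ge1$. With $g=g_X$, the choice $F=(g,\dots,g^{(q-2)})$, $u=g^{(q-1)}$, $v=g^{(q)}$ gives \eqref{eq:toda}.

By \eqref{eq:cov}, it suffices to prove \eqref{eq:B1} and \eqref{eq:B2} for $x=0$. Then $g=G'$ with $G=g_{X\cup\{0\}}$. Up to the common factor $(-1)^{q(q-1)/2}$, we have $U_q=W(G,\dots,G^{(q-1)})$ and $T_q=W(G',\dots,G^{(q)})=W(1,G,\dots,G^{(q-1)})$. The choice $F=(G',\dots,G^{(q-1)})$, $u=G^{(q)}$, $v=G$ gives \eqref{eq:B1}. The choice $F=(G,\dots,G^{(q-1)})$, $u=1$, $v=G^{(q)}$ gives \eqref{eq:B2}.

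When all points of $X$ are $0$, \eqref{eq:cov} gives $T_q=c_{N,q}t^{q(N-q)}$ with $c_{N,0}=c_{N,N}=1$. Then \eqref{eq:B2} reads $(N-q)c_{N,q}c_{N+1,q+1}=c_{N,q+1}c_{N+1,q}$ for $q<N$, so all $c_{N,q}$ are positive by induction. The linear term of the symmetric function $X\mapsto T^X_q(1)$ is a multiple of $\Sigma X$, which is determined by the translation rule in \eqref{eq:cov}. The scaling rule then yields \eqref{eq:small}.

Finally, let $K_q$ be the left-hand side of \eqref{eq:B3}. Partial fractions give $K_0=(x-y)Y_1$. For $q\in\rng1N$ and small $t>0$, compute the logarithmic derivative of $Y_q/T_q$ by \eqref{eq:B1}, once through $U_q$ and once through $V_q$:
\[
\frac{T_{q-1}U_{q+1}}{T_qU_q}+\frac{U_{q-1}Y_{q+1}}{U_qY_q}
=\frac{T_{q-1}V_{q+1}}{T_qV_q}+\frac{V_{q-1}Y_{q+1}}{V_qY_q}.
\]
This says that $K_q/(T_qY_{q+1})=K_{q-1}/(T_{q-1}Y_q)$. Induction and analytic continuation give \eqref{eq:B3}.
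\end{proof}

\begin{proposition}\label{prop:interp}
Let $|X|=N$ and $q\in\rng0N$. Then $T_q^X(\tau)=0$ if and only if there are polynomials $A$ and $B$, not both zero, such that $\deg A<N-q$, $\deg B<q$, and $A(z)+B(z)e^{\tau z}$ vanishes on $X$.
\end{proposition}

\begin{proof}
Whenever $A+Be^{\tau z}$ vanishes on $X$, we have
\begin{equation}\label{eq:orth}
\oint \frac{z^jA(z)}{\Pi_X(z)}\,dz=-\oint \frac{z^jB(z)e^{\tau z}}{\Pi_X(z)}\,dz,\qquad j\in\rng0{q-1}.
\end{equation}
If $A$ and $B$ are as in the statement, then $B\ne0$, since a nonzero $A$ cannot vanish on $X$. The left-hand sides of \eqref{eq:orth} are zero, so the coefficients of $B$ form a nonzero vector in the kernel of the Hankel matrix.

Conversely, take $B\neq0$ from this kernel, and let $A$ be the Hermite interpolant of $-Be^{\tau z}$ on $X$, of degree less than $N$. The right-hand sides of \eqref{eq:orth} are zero. If $A$ had degree $d\ge N-q$, the left-hand side with $j=N-1-d$ would be nonzero. Hence $\deg A<N-q$.
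\end{proof}

\section{Statement of the main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\ge1$, $m\in\rng0n$, and $\tau>0$. Let $S=(s_1,\dots,s_{n+m+1})$ be a self-conjugate list in the strip $|\Imag s|<\pi/\tau$, numbered so that $\Real s_1\ge\dots\ge\Real s_{n+m+1}$.
\begin{enumerate}
\item There is exactly one choice of real coefficients $a_0,\dots,a_{n-1},\alpha_0,\dots,\alpha_m$ for which $\Delta$ vanishes on $S$. For this choice, $\alpha_m\ne0$, and $S$ is the complete list of roots of $\Delta$ in the strip, with multiplicities.
\item If $m<n$, every root $s\notin S$ of this $\Delta$ satisfies
\[
\Real s<\Real s_{n-m+1}.
\]
\item Let $m=n$. If $S$ lies on a vertical line, then all roots of $\Delta$ lie on that line. Otherwise, every root $s\notin S$ satisfies $\Real s_{2n+1}<\Real s<\Real s_1$.
\item The root $s_1$ is dominant. In particular, \eqref{eq:DDE} is exponentially stable if and only if $\Real s_1<0$.
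\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) is of a classical nature: it can also be read from the P\'olya--Szeg\H{o} bound, and it concerns rational interpolation of the exponential, for which see \cite{BSW,Wielonsky}. The contribution lies in (b) and (c). Taking all $s_j$ equal gives the dominance statements of \cite{MBN,BMN}, which are not used in the proof. Taking all $s_j$ real gives the CRRID property.
\end{remark}

\begin{theorem}\label{thm:sharp}
Let $n\ge1$, $m\in\rng0n$, and $\tau>0$.
\begin{enumerate}
\item For every $\omega>\pi/\tau$, some $\Delta$ of the form \eqref{eq:Delta} vanishes on a self-conjugate list of $n+m+1$ points of the strip $|\Imag s|<\omega$ and has a root strictly to the right of all of them.
\item For every $\delta>0$, there is a list $S$ as in Theorem~\ref{thm:main} for which $\Delta$ has a root $s\notin S$ with $\Real s>\Real s_{n-m+1}-\delta$ and, if $m\ge1$, with $\Real s>\Real s_{n-m+2}$.
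\end{enumerate}
\end{theorem}

\section{Proof of the main result}\label{sec:proof}

We first show that the determinants of an admissible list are positive on $(0,\tau]$. We then describe the effect of appending a pair, deduce the key inequality, and use it to locate the unassigned roots.

\subsection{A differential system in the delay}

Let $X$ be a self-conjugate list of length $N$ such that $T_q=T_q^X$ is positive on $(0,\tau]$ for all $q\in\rng0N$. Let $\zeta\in\mathbb C$ and $U=T^{X\cup\{\zeta\}}$. For $q\in\rng0N$, set
\begin{equation}\label{eq:defs}
\lambda=\frac{T_{q-1}}{T_q},\quad \mu=\frac{T_{q+1}}{T_q},\quad f=\frac{U_q}{T_q},\quad h=\frac{U_{q+1}}{T_q},\quad \varphi_q=\frac hf .
\end{equation}
By \eqref{eq:B1} and \eqref{eq:B2},
\begin{equation}\label{eq:system}
f'=\lambda h,\qquad h'=\zeta h+\mu f,
\end{equation}
and, wherever $f\ne0$,
\begin{equation}\label{eq:riccati}
\varphi_q'=\zeta\varphi_q+\mu-\lambda\varphi_q^2 .
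\end{equation}
By \eqref{eq:small}, there is $\gamma>0$, independent of $\zeta$, such that
\begin{equation}\label{eq:phismall}
\varphi_q(t)=\gamma\,t^{N-2q}\Bigl(1+\frac{\Sigma X+\zeta}{N+1}\,t+O(t^2)\Bigr).
\end{equation}
Since $(f,h)$ is a nontrivial solution of a linear system, $f$ and $h$ have no common zero in $(0,\tau]$.

\begin{lemma}\label{lem:pos}
Let $X$ be admissible, $N=|X|$, and $\zeta\in\Omega$. The following hold on $(0,\tau]$.
\begin{enumerate}
\item $T_q^X>0$ for $q\in\rng0N$.
\item $T_q^{X\cup\{\zeta\}}\ne0$ for $q\in\rng0{N+1}$.
\item If $\theta=\Imag\zeta>0$, then the angles $\vartheta_q=\arg\varphi_q$, $q\in\rng0N$, lie in $(0,\pi)$ and satisfy $\sum_{q=0}^N\vartheta_q=\theta t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) holds for the empty list. Assuming (a) for $X$, we prove (b) and (c), and we prove (a) for $X$ extended by a real point or by two conjugate points. The lemma follows by induction.

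If $\zeta$ is real, then $f$ and $h$ are positive for small $t$. As long as they are positive, $f$ and $e^{-\zeta t}h$ are nondecreasing, by \eqref{eq:system}. So they stay positive, which gives (b), and (a) for $X\cup\{\zeta\}$.

If $\zeta$ is not real, we may assume by conjugation that $\theta>0$. By \eqref{eq:phismall}, for small $t$ all $U_q$ are nonzero and all $\Imag\varphi_q$ are positive. Suppose this is true on $(0,t_0)$, with $t_0\le\tau$. We show that it is true at $t_0$, and hence on $(0,\tau]$.

We have $\prod_q\varphi_q=U_{N+1}=e^{t(\Sigma X+\zeta)}$, and the $\vartheta_q$ tend to $0$ with $t$. Thus $\sum_q\vartheta_q=\theta t$ on $(0,t_0)$, and in particular $0<\vartheta_q\le\theta\tau<\pi$ there. If $U_q(t_0)=0$, then $q\in\rng1N$, $\lambda(t_0)>0$, and $h(t_0)\ne0$. By \eqref{eq:system}, $\varphi_q(t)\sim1/(\lambda(t_0)(t-t_0))$, so $\vartheta_q\to\pi$ as $t\uparrow t_0$, a contradiction. Hence every $\varphi_q(t_0)$ is finite and nonzero, with argument in $[0,\theta\tau]$. If this argument were $0$, then \eqref{eq:riccati} would give $\Imag\varphi_q'(t_0)=\theta\varphi_q(t_0)>0$, which is incompatible with $\Imag\varphi_q>0$ before $t_0$. This proves (b) and (c).

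Finally, \eqref{eq:B3} gives $\theta\,T_q\,T_{q+1}^{X\cup\{\zeta,\bar\zeta\}}=|U_q|^2\Imag\varphi_q>0$ for $q\in\rng0N$. Together with \eqref{eq:cov}, this is (a) for $X\cup\{\zeta,\bar\zeta\}$.
\end{proof}

For an admissible list $X$ and $q\in\rng0{|X|}$, we can therefore define on $(0,\tau]$
\[
p_q^X=(\log T_q^X)'.
\]
By \eqref{eq:cov} and \eqref{eq:small}, with $N=|X|$,
\begin{equation}\label{eq:p}
p_0^X=0,\quad p_N^X=\Sigma X,\quad p_q^{X+c}=p_q^X+qc,\quad p_q^X=\frac{q(N-q)}t+\frac qN\Sigma X+O(t),
\end{equation}
where $c$ is real and the last formula is for $N\ge1$.

\subsection{Appending a pair}

\begin{lemma}\label{lem:pair}
Let $X$ be admissible and $N=|X|$. Let either $\xi>0$, or $\xi=i\theta$ with $0<\theta<\pi/\tau$. Write $p_q=p_q^X$ and $\tp_q=p_q^{X\cup\{\xi,-\xi\}}$, and set
\[
C_q=\tp_{q+1}-p_q,\qquad q\in\rng0N.
\]
The following hold on $(0,\tau]$.
\begin{enumerate}
\item If $\xi>0$, then $C_q>\xi$. If $\xi=i\theta$, then $C_q=\theta\cot\vartheta_q$, where $\vartheta_q>0$ and $\sum_{q=0}^N\vartheta_q<\pi$. In both cases, $C_q^2-\xi^2>0$, and $C_q+C_r>0$ for $q\ne r$.
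\item There are functions $\eta_0=0$, $\eta_1,\dots,\eta_N\in(0,1)$, and $\eta_{N+1}=1$ such that, for $q\in\rng1N$,
\begin{equation}\label{eq:eta}
\tp_q-p_q=\eta_q(C_{q-1}+C_q),\qquad \tp_{q+1}-p_{q-1}=(1-\eta_q)(C_{q-1}+C_q),
\end{equation}
and, for $q\in\rng1{N+1}$,
\begin{equation}\label{eq:flow}
-\tp_q^{\,\prime}=(C_{q-1}^2-\xi^2)\,\eta_q\,(1-\eta_{q-1}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Use the notation of Proposition~\ref{prop:id} with $x=\xi$ and $y=-\xi$. Let $f^\pm,h^\pm,\varphi_q^\pm$ be the functions \eqref{eq:defs} for $\zeta=\pm\xi$, and let $M_q=U_qV_q$, which is positive by Lemma~\ref{lem:pos}. By \eqref{eq:B3},
\begin{equation}\label{eq:diff}
\varphi_q^+-\varphi_q^-=\frac{2\xi\,T_qY_{q+1}}{M_q},\qquad \frac{Y_{q+1}}{T_q}=\frac{h^+f^--f^+h^-}{2\xi}.
\end{equation}
By \eqref{eq:system}, the derivative of the last expression is $(h^+f^-+f^+h^-)/2$. Hence
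\begin{equation}\label{eq:C}
C_q=\xi\,\frac{\varphi_q^++\varphi_q^-}{\varphi_q^+-\varphi_q^-},\qquad C_q^2-\xi^2=\frac{M_qM_{q+1}}{(T_qY_{q+1})^2}.
\end{equation}
If $\xi>0$, then $\varphi_q^+>\varphi_q^->0$, so $C_q>\xi$. If $\xi=i\theta$, then $\varphi_q^-$ is the conjugate of $\varphi_q^+$, so $C_q=\theta\cot\vartheta_q$ with the angles of Lemma~\ref{lem:pos}(c). In that case
\begin{equation}\label{eq:cot}
C_q+C_r=\frac{\theta\sin(\vartheta_q+\vartheta_r)}{\sin\vartheta_q\sin\vartheta_r},
\end{equation}
which is positive for $q\ne r$. This proves (a).

Define $\eta_q=T_{q-1}Y_{q+1}/M_q$ for $q\in\rng0{N+1}$. Then $\eta_0=0$, and $\eta_{N+1}=1$ by \eqref{eq:cov}. Let $q\in\rng1N$ and $\lambda=T_{q-1}/T_q$. Computing $U_q'/U_q$ and $V_q'/V_q$ from \eqref{eq:B1}, and also from \eqref{eq:B2} with index $q-1$, gives
\begin{equation}\label{eq:rec}
p_q-p_{q-1}=\pm\xi+\frac1{\lambda\varphi_{q-1}^\pm}-\lambda\varphi_q^\pm .
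\end{equation}
By \eqref{eq:diff},
\[
\lambda\varphi_q^+-\lambda\varphi_q^-=2\xi\eta_q,\qquad
\frac1{\lambda\varphi_{q-1}^+}-\frac1{\lambda\varphi_{q-1}^-}=-\frac{2\xi\,T_qY_q}{M_q}.
\]
The difference of the two equations \eqref{eq:rec} is therefore
\begin{equation}\label{eq:oneminus}
1-\eta_q=T_qY_q/M_q,
\end{equation}
which also holds for $q=0$. In particular, $0<\eta_q<1$ for $q\in\rng1N$. By \eqref{eq:C}, the half-sum of the two equations is
\[
p_q-p_{q-1}=(1-\eta_q)C_{q-1}-\eta_qC_q .
\]
Since $\tp_q=C_{q-1}+p_{q-1}$ and $\tp_{q+1}=C_q+p_q$, this gives \eqref{eq:eta}. Finally, by \eqref{eq:C} and \eqref{eq:oneminus}, the right-hand side of \eqref{eq:flow} equals $Y_{q-1}Y_{q+1}/Y_q^2$. This is $-\tp_q^{\,\prime}$, by \eqref{eq:toda}.
\end{proof}

\subsection{The key inequality}

\begin{proposition}\label{prop:key}
Let $\widetilde X$ be an admissible list containing $k$ disjoint pairs whose centers are at least $\sigma\in\mathbb R$. Then, on $(0,\tau]$,
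\[
p^{\widetilde X}_{2k-j}-p^{\widetilde X}_j\ \ge\ (2k-2j)\,\sigma,\qquad j\in\rng0k .
\]
\end{proposition}

No assumption is made on the real parts of the remaining points of $\widetilde X$.

\begin{proof}
We argue by induction on $k$, the case $k=0$ being trivial. Let $k\ge1$. It suffices to take for $\sigma$ the least of the $k$ centers. By continuity, we may assume that the centers are distinct and that the pair with the least center has two distinct points. By \eqref{eq:p}, we may assume that $\sigma=0$.

Thus $\widetilde X=X\cup\{\xi,-\xi\}$ as in Lemma~\ref{lem:pair}, whose notation we use, and $X$ contains $k-1$ disjoint pairs with positive centers. In particular, $N\ge2k-2$. The induction hypothesis gives
\begin{equation}\label{eq:IH}
p_{2k-2-j}>p_j\quad\text{on }(0,\tau],\qquad j\in\rng0{k-2}.
\end{equation}
Set $d_j=\tp_{2k-j}-\tp_j$. We must show that $d_j\ge0$ for $j\in\rng0k$.

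Clearly $d_k=0$. Next, $\tp_{2k}\ge p_{2k-2}$. This follows from \eqref{eq:eta} if $N\ge2k-1$, and both sides equal $\Sigma X$ if $N=2k-2$. Hence $d_0\ge p_{2k-2}\ge0$.

It remains to treat $j\in\rng1{k-1}$, so let $k\ge2$. By \eqref{eq:p},
\[
d_j=(2k-2j)\Bigl(\frac{N+2-2k}{t}+\frac{\Sigma X}{N+2}\Bigr)+O(t).
\]
If $N+2=2k$, then $X$ consists of pairs with positive centers, so $\Sigma X>0$. In all cases, $d_1,\dots,d_{k-1}$ are positive for small $t$. Suppose that one of them, $d_j$, is the first to vanish, at $t_0\le\tau$. We will show that $d_j'(t_0)>0$, which is a contradiction. From now on all functions are evaluated at $t_0$, where $d_0,\dots,d_k\ge0$.

Put $\ell=2k-j$ and $P=\tp_j=\tp_\ell$, and set
\[
c=C_{j-1}=P-p_{j-1},\qquad c_*=C_{\ell-1}=P-p_{\ell-1}.
\]
By \eqref{eq:IH}, $c>c_*$. Note that $j<\ell-1\le N$.

\smallskip
\emph{Step 1.} We claim that, if $j\ge2$,
\begin{equation}\label{eq:step1}
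\frac{c^2-\xi^2}{(c+C_j)(c+C_{j-2})}>\frac{c_*^2-\xi^2}{(c_*+C_j)(c_*+C_{j-2})},
\end{equation}
and that, if $j=1$, the same holds with the factors containing $C_{j-2}$ omitted. All denominators are positive by Lemma~\ref{lem:pair}(a).

Suppose $\xi>0$. For $u,v>\xi$, the functions $(z-\xi)/(z+u)$, $(z+\xi)/(z+v)$, and $z+\xi$ are positive and increasing for $z>\xi$. The claim follows.

Suppose $\xi=i\theta$. Write $\vartheta=\vartheta_{j-1}$ and $\vartheta_*=\vartheta_{\ell-1}$, so that $\vartheta<\vartheta_*$. Write also $u=\vartheta_j$ and $v=\vartheta_{j-2}$, with $v=0$ if $j=1$. By \eqref{eq:cot}, the claim amounts to the positivity of
\begin{multline*}
\sin(\vartheta_*+u)\sin(\vartheta_*+v)-\sin(\vartheta+u)\sin(\vartheta+v)\\
=\sin(\vartheta_*-\vartheta)\,\sin(\vartheta_*+\vartheta+u+v).
\end{multline*}
The indices $j-2$, $j-1$, $j$, $\ell-1$ are distinct, so $\vartheta_*+\vartheta+u+v<\pi$ by Lemma~\ref{lem:pair}(a). The claim follows.

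\smallskip
\emph{Step 2.} We claim that
\begin{equation}\label{eq:step2}
\frac{P-p_j}{c_*+C_j}\ge1-\eta_{\ell-1}\qquad\text{and, if }j\ge2,\qquad \frac{P-p_{j-2}}{c_*+C_{j-2}}\ge\eta_\ell .
\end{equation}
We use the following observation. If $a\ge a_*>0$, $b\le b_*$, $b_*>0$, and $a+b>0$, then
\[
\frac a{a+b}\ge\frac a{a+b_*}\ge\frac{a_*}{a_*+b_*}.
\]
For the first inequality in \eqref{eq:step2}, take
\[
a=P-p_j,\quad b=\tp_{j+1}-p_{\ell-1},\quad a_*=P-p_{\ell-2},\quad b_*=\tp_{\ell-1}-p_{\ell-1}.
\]
Then $a+b=c_*+C_j>0$. We have $a\ge a_*$ by \eqref{eq:IH} (with equality if $j=k-1$), and $b\le b_*$ because $d_{j+1}\ge0$. By \eqref{eq:eta} with $q=\ell-1$, the numbers $a_*$ and $b_*$ are positive and $a_*/(a_*+b_*)=1-\eta_{\ell-1}$.

For the second inequality, note that $\ell\le N$ when $j\ge2$, and take
\[
a=P-p_{j-2},\quad b=\tp_{j-1}-p_{\ell-1},\quad a_*=P-p_{\ell},\quad b_*=\tp_{\ell+1}-p_{\ell-1}.
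\]
Then $a+b=c_*+C_{j-2}>0$. We have $a\ge a_*$ by \eqref{eq:IH}, and $b\le b_*$ because $d_{j-1}\ge0$. By \eqref{eq:eta} with $q=\ell$, the numbers $a_*$ and $b_*$ are positive and $a_*/(a_*+b_*)=\eta_\ell$.

\smallskip
\emph{Step 3.} If $j\ge2$, then \eqref{eq:flow}, \eqref{eq:eta}, \eqref{eq:step1}, and \eqref{eq:step2} give
\begin{align*}
-\tp_j^{\,\prime}&=(c^2-\xi^2)\,\frac{P-p_j}{c+C_j}\cdot\frac{P-p_{j-2}}{c+C_{j-2}}
>(c_*^2-\xi^2)\,\frac{P-p_j}{c_*+C_j}\cdot\frac{P-p_{j-2}}{c_*+C_{j-2}}\\
&\ge(c_*^2-\xi^2)(1-\eta_{\ell-1})\,\eta_\ell=-\tp_\ell^{\,\prime}.
\end{align*}
If $j=1$, the same computation holds with the second fractions replaced by $1$, since $\eta_0=0$ and $\eta_\ell\le1$. Hence $d_j'(t_0)>0$, as required.
\end{proof}

\subsection{Location of the unassigned roots}

\begin{lemma}\label{lem:energy}
Let $X$ be a nonempty admissible list containing $q\ge0$ disjoint pairs with nonnegative centers, and let $\Real\zeta\le0$. With the notation \eqref{eq:defs}, we have on $(0,\tau]$
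\[
U_q\ne0\qquad\text{and}\qquad\lambda|\varphi_q|^2\le\mu .
\]
If equality holds at some point, then $|X|=2q$, $\Sigma X=0$, and $\Real\zeta=0$.
\end{lemma}

\begin{proof}
If $q=0$, then $U_q=1$ and $\lambda=0<\mu$. Let $q\ge1$ and $N=|X|$. Since $N\ge2q$, both $\lambda$ and $\mu$ are positive. Set
\[
E=|f|^2-\frac\lambda\mu|h|^2,\qquad \kappa=p^X_{q+1}-p^X_{q-1}=-\Bigl(\log\frac\lambda\mu\Bigr)'.
\]
By \eqref{eq:small}, both terms of $E$ are $O(t^{2q})$ as $t\to0$. By \eqref{eq:system},
\[
E'=\frac\lambda\mu\,(\kappa-2\Real\zeta)\,|h|^2 .
\]
Proposition~\ref{prop:key} with $k=q$ and $j=q-1$ gives $\kappa\ge0$, so $E\ge0$. Since $f$ and $h$ have no common zero, $f$ cannot vanish, and $\lambda|\varphi_q|^2\le\mu$.

If $E$ vanishes at some point, then $\kappa=2\Real\zeta$ for all small $t$. By \eqref{eq:p}, $\kappa=2(N-2q)/t+2\Sigma X/N+O(t)$. Hence $N=2q$ and $\Sigma X=N\Real\zeta$. As $X$ now consists of pairs with nonnegative centers, $\Sigma X\ge0\ge\Real\zeta$, so both numbers are zero.
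\end{proof}

\begin{lemma}\label{lem:dom}
Let $n\ge1$ and $m\in\rng0n$. Let $X$ be an admissible list of length $n+m+1$, at least $2m+1$ of whose points have nonnegative real part. Suppose that $\zeta$ is not real, $\Real\zeta\le0$, and $T_{m+1}^{X\cup\{\zeta\}}(\tau)=0$. Then $m=n$, and $\zeta$ and all points of $X$ lie on the imaginary axis.
\end{lemma}

\begin{proof}
The points of $X$ with nonnegative real part form a self-conjugate list. If none of them were real, they would contain $m+1$ disjoint pairs, contradicting Lemma~\ref{lem:energy} with $q=m+1$. Hence $X=X_0\cup\{\rho\}$, where $\rho\ge0$ and $X_0$ is an admissible list of length $n+m$ containing $m$ disjoint pairs with nonnegative centers.

Consider the functions \eqref{eq:defs} for the list $X_0$ and the index $q=m$. Let $\varphi$ and $\psi$ denote $\varphi_m$ for the appended points $\zeta$ and $\rho$, respectively. By Lemma~\ref{lem:pos}, $\psi>0$. By Lemma~\ref{lem:energy}, $\varphi$ is finite on $(0,\tau]$ and $\mu-\lambda|\varphi|^2\ge0$. By \eqref{eq:B3}, the hypothesis on $\zeta$ means that
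\begin{equation}\label{eq:meet}
\varphi(\tau)=\psi(\tau).
\end{equation}
The function $D=\psi-|\varphi|$ is locally Lipschitz on $(0,\tau]$, and it tends to $0$ as $t\to0$ by \eqref{eq:phismall}. Outside the isolated zeros of $\varphi$, equation \eqref{eq:riccati} gives $D'+\lambda(\psi+|\varphi|)D=R$, where
\[
R=\rho\psi-(\Real\zeta)|\varphi|+\bigl(\mu-\lambda|\varphi|^2\bigr)(1-\cos\arg\varphi)
\]
is a sum of three nonnegative terms. The integrating factor below is at most $1$, so
\[
D(\tau)=\int_0^\tau R(t)\exp\Bigl(-\int_t^\tau\lambda(\psi+|\varphi|)\Bigr)dt .
\]
By \eqref{eq:meet}, $D(\tau)=0$. Hence each of the three terms of $R$ vanishes almost everywhere. The first gives $\rho=0$. Since $\zeta$ is not real, \eqref{eq:phismall} shows that $\cos\arg\varphi<1$ for small $t$, so the third gives $\lambda|\varphi|^2=\mu$ there.

By Lemma~\ref{lem:energy}, $n+m=2m$, $\Sigma X_0=0$, and $\Real\zeta=0$. Thus $m=n$, all $2m+1$ points of $X$ have nonnegative real part, and their sum is zero. They are therefore purely imaginary.
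\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma=\Real s_{n-m+1}$ and $X=(\sigma-s_j)_{j\in\rng1{n+m+1}}$. This list is admissible, and at least $2m+1$ of its points have nonnegative real part. For any coefficients,
\[
\Delta(\sigma-z)=A(z)+B(z)e^{\tau z},\qquad\deg A=n,\quad\deg B\le m,
\]
and $\Delta$ vanishes on $S$ if and only if this function vanishes on $X$.

The vanishing conditions form a square linear system in the coefficients of $\Delta$. The associated homogeneous system corresponds to $\deg A<n$ and $\deg B<m+1$. It has only the zero solution, by Proposition~\ref{prop:interp}, because $T^X_{m+1}(\tau)>0$. Hence there is a unique complex solution, and it is real because $S$ is self-conjugate. If $\alpha_m$ were zero, Proposition~\ref{prop:interp} would give $T_m^X(\tau)=0$, contradicting Lemma~\ref{lem:pos}(a).

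Suppose now that $\Delta$ vanishes on $S\cup\{s\}$, and let $\zeta=\sigma-s$. Proposition~\ref{prop:interp} gives
\begin{equation}\label{eq:extra}
T_{m+1}^{X\cup\{\zeta\}}(\tau)=0 .
\end{equation}
By Lemma~\ref{lem:pos}(b), $s\notin\Omega$. This completes the proof of (a) and shows that $\zeta$ is not real. By Lemma~\ref{lem:dom}, either $\Real s<\sigma$, or $m=n$ and both $s$ and $S$ lie on the line of abscissa $\sigma$. This proves (b) and the upper bounds in (c).

If $m=n$, the function $(-1)^n\alpha_n^{-1}e^{-\tau s}\Delta(-s)$ is again of the form \eqref{eq:Delta}, and it vanishes on $-S$. The upper bounds for this function are the lower bounds in (c). Part (d) follows from (b) and (c).
\end{proof}

\section{Further remarks on optimality and on the spectral gap}\label{sec:further}

\subsection{Optimality of the strip and of the index}

Let $\Delta_0(s)=A(s)+B(s)e^{-\tau s}$, where $A$ and $B$ are nonzero real polynomials. For integers $k,l\ge0$ and $\varepsilon>0$, set
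\begin{equation}\label{eq:perturb}
\Delta_\varepsilon(s)=A(s)\prod_{r=1}^k\Bigl(1-\frac{\varepsilon s}r\Bigr)+B(s)e^{-\tau s}\prod_{r=1}^l\Bigl(1+\frac{\varepsilon s}r\Bigr).
\end{equation}
As $\varepsilon\to0$, $\Delta_\varepsilon\to\Delta_0$ locally uniformly, so any finite list of roots of $\Delta_0$ persists, by Hurwitz's theorem. For small $\varepsilon$, the first term of \eqref{eq:perturb} dominates at the points $(r+\frac12)/\varepsilon$, $r\in\rng0k$, and its sign alternates along them. Hence $\Delta_\varepsilon$ has $k$ distinct real roots greater than $1/(2\varepsilon)$. Using the second term in the same way, we find $l$ distinct real roots less than $-1/(2\varepsilon)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By scaling, we may take $\tau=1$. For (a), choose $\theta$ with $\pi<\theta<\min(\omega,2\pi)$, and let
\begin{equation}\label{eq:first}
\Delta_0(s)=s-\theta\cot\theta+\frac\theta{\sin\theta}\,e^{-s}.
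\end{equation}
This function has simple roots at $\pm i\theta$. Its derivative is positive on $\mathbb R$ and $\Delta_0(0)<0$, so it also has a simple positive root. Take $k=n-1$ and $l=m$ in \eqref{eq:perturb}. For small $\varepsilon$, a constant multiple of $\Delta_\varepsilon$ has the form \eqref{eq:Delta}. It has two conjugate roots near $\pm i\theta$ and $n+m$ distinct real roots. The largest of these real roots is strictly to the right of the other $n+m+1$ roots, which form the required list.

For (b) with $m\ge1$, let $\Delta_0$ be given by Theorem~\ref{thm:main}, with both orders equal to $m$, for the list $(0,-\delta,\dots,-\delta)$ of length $2m+1$. It has infinitely many roots, so by part (c) it has a root $s_*\notin\Omega$ with $-\delta<\Real s_*<0$. Take $k=n-m$ and $l=0$. Let $S$ consist of the $n-m$ large real roots of $\Delta_\varepsilon$ and of its $2m+1$ roots near $0$ and $-\delta$. For small $\varepsilon$ this list is admissible. As $\varepsilon\to0$, we have $s_{n-m+1}\to0$ and $s_{n-m+2}\to-\delta$, while another root tends to $s_*$. This proves (b) for $m\ge1$. For $m=0$, argue in the same way with $\Delta_0(s)=1-e^{-s}$, the list $(0)$, and $s_*=2\pi i$.
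\end{proof}

\subsection{A spectral gap for real roots}

When the assigned roots are real, the system \eqref{eq:system} gives a second bound, which is better than Theorem~\ref{thm:main}(b) if they are close together. For a single root of maximal multiplicity it is an estimate on zeros of Whittaker functions (see \cite{SV,BMN2}), and we claim no novelty in that case.

\begin{proposition}\label{prop:gap}
In Theorem~\ref{thm:main}, suppose that $m<n$ and that all $s_j$ are real. Then every root $s\notin S$ satisfies $\Real s<s_1-(n-m)/\tau$.
\end{proposition}

\begin{proof}
Let $x_j=s_1-s_j\ge0$, $X=(x_j)$, $\zeta=s_1-s$, and $q=m+1$. As in \eqref{eq:extra}, $\zeta$ is not real and $f(\tau)=0$. Let $b=p_q^X-p_{q-1}^X=-\lambda'/\lambda$. The scaling rule in \eqref{eq:cov} gives
\[
t\,b(t)=n-m+\sum_jx_j\,\frac{\partial}{\partial x_j}\log\frac{T_q^X(t)}{T_{q-1}^X(t)} .
\]
Apply \eqref{eq:B3} with index $q-1$ to the list $X$ with $x_j$ removed, take $x=x_j$, and let $y\to x_j$. Together with Lemma~\ref{lem:pos}(a), this shows that each partial derivative above is positive. Hence $b(t)\ge(n-m)/t$.

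By \eqref{eq:system}, the function $v=\lambda^{-1/2}e^{-\zeta t/2}f$ satisfies
\[
v''=\Bigl(\frac{(\zeta-b)^2}4+\frac{b'}2+\lambda\mu\Bigr)v,
\]
and so $(\Imag(v'\bar v))'=\frac12(\Imag\zeta)(\Real\zeta-b)|v|^2$. By \eqref{eq:small}, $v$ is $t^{(n+m+2)/2}$ times a function analytic at $0$, so $v'\bar v\to0$ as $t\to0$. Since $v(\tau)=0$, integration gives
\[
\Real\zeta=\frac{\int_0^\tau b\,|v|^2\,dt}{\int_0^\tau|v|^2\,dt}>\frac{n-m}\tau .\qedhere
\]
\end{proof}

The assumption that the roots are real cannot be dropped. As $\theta\uparrow\pi$, the function \eqref{eq:first} divided by $\theta/\sin\theta$ tends to $1+e^{-s}$, so its unassigned roots approach the imaginary axis.

\section{Illustrative examples}\label{sec:examples}

\subsection{A second-order equation with real and complex assigned roots}

Let $(n,m)=(2,1)$, $\tau=1$, and $0<\theta<\pi$. For $S=(0,0,i\theta,-i\theta)$, the linear system of Theorem~\ref{thm:main}(a) has the solution
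\[
\alpha_1=-\frac{\theta(\theta-\sin\theta)}{2-2\cos\theta-\theta\sin\theta},\qquad
\alpha_0=-\frac{\theta^2(1-\cos\theta)}{2-2\cos\theta-\theta\sin\theta},
\]
with $a_1=\alpha_0-\alpha_1$ and $a_0=-\alpha_0$. All other roots have negative real part. Replacing $\Delta(s)$ by $\Delta(s-\sigma)$ gives an equation with any prescribed spectral abscissa $\sigma$. As $\theta\to0$, we recover the function $s^2-4s+6-e^{-s}(2s+6)$, which has a root of multiplicity four at the origin.

\subsection{Oscillatory modes of arbitrary order}

Let $m=n-1$, $\sigma\in\mathbb R$, and $0<\theta<\pi/\tau$. By Theorem~\ref{thm:main}, there is a unique $\Delta$ having $\sigma\pm i\theta$ as roots of multiplicity $n$ each, and all its other roots satisfy $\Real s<\sigma$. The same conclusion holds for $n$ different pairs $\sigma\pm i\theta_j$ with $0<\theta_j<\pi/\tau$. Thus $n$ oscillation frequencies and a common decay rate can be prescribed together, with simple dominant roots.

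\section{Concluding remarks}

For a single delay, dominance follows from having the maximal number of roots in the strip $|\Imag s|<\pi/\tau$, and a root of maximal multiplicity is the confluent case of this condition. The width of the strip cannot be increased for any orders $n$ and $m$. Particular configurations outside the strip may still be dominant, as the double pair of \cite{MBNV} shows, and Theorem~\ref{thm:main} does not cover them. It also requires all $n+m+1$ coefficients to be free. Equations with some coefficients fixed, or with several delays, are not addressed here.

\end{document}
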